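\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\thom}{\text{\tt Hom}\,}
\newcommand{\ra}{\rightarrow}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\zz}{{\mathbb Z}_2}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\cone}{\operatorname{Cone}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\wt}{\widetilde}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Test graphs of bounded degree]
{Test graphs of bounded degree give only a polylogarithmic gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lov\'asz conjectured that $\chi(H)\geq k+d+2$ whenever $\thom(G,H)$ is
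empty or $k$-connected for all finite graphs $G$ of maximal degree at
most $d$. We show that for locally finite $H$ almost nothing of the
term $d$ survives: for every $k\geq4d$ there is such a graph with
$\chi(H)\leq k+O(\log^3k)$, whereas $\chi(H)\geq k+\log_3d$ always holds.
For every $k\geq0$ we obtain a corresponding estimate for the
$\zz$-index of $\thom(K_2,H)$.

The main tool is a bound on the Morse index of a chain of entropy
functionals, which does not depend on the length of the chain. Our
examples are infinite; we do not settle the conjecture for finite $H$.
\end{abstract}

\maketitle

\section{Introduction.}

Call a loopless graph $H$ with at least one edge {\it $(d,k)$-mobile} if
$\thom(G,H)$ is empty or $k$-connected for every finite graph $G$ of
maximal degree at most $d$. \v Cuki\'c and Kozlov, \cite{CK}, proved that
$K_{k+d+2}$ is $(d,k)$-mobile. Lov\'asz conjectured that no such graph
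can be colored more economically:
\begin{equation}\label{eq:conj}
\text{if $H$ is $(d,k)$-mobile, then }\chi(H)\geq k+d+2;
\end{equation}
see \cite{BK1,BW,Ko2}. For $d=1$ this is his neighborhood complex bound,
and for $d=2$ it follows from the theorem of Babson and Kozlov on odd
cycles, \cite{BK2}. For $k=0$ and finite $H$, Brightwell and Winkler,
\cite{BW}, obtained $\chi(H)\geq(d+3)/2$, and the conjectured inequality
was verified for sparse random graphs in \cite{FKM}.

The question behind \eqref{eq:conj} is how much is gained by testing
with all graphs of degree $d$, rather than with an edge alone. In this
paper we answer it for locally finite $H$, up to the exponent of a
logarithm, when $k\geq 4d$ is polynomial in $d$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all
$d\geq2$ and $k\geq0$.
\begin{enumerate}
\item[(a)] There is a locally finite $(d,k)$-mobile graph $H$ with a
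$\zz$-map $\thom(K_2,H)\ra S^n$, where $n\leq k+C\log^3(d+k)$.
\item[(b)] If $k\geq4d$, then there is a locally finite $(d,k)$-mobile
graph $H$ with $\chi(H)\leq k+C\log^3k$.
\end{enumerate}
\end{thm}

A logarithmic gain is always present. This is a much easier fact, in the
spirit of the spherical test graphs of Dochtermann and Schultz, \cite{DS}.

\begin{thm}\label{thm:lower}
If $H$ is $(d,k)$-mobile, then $\thom(K_2,H)$ is
$(k+\lfloor\log_3d\rfloor)$-connected. In particular,
$\chi(H)\geq k+\lfloor\log_3d\rfloor+3$.
\end{thm}

For example, for $k=4d$ the conjecture predicts $5d+2$ colors, while the
true minimum lies between $4d+\log_3d$ and $4d+O(\log^3d)$. For $k=0$,
part (a) says that the hypothesis of \eqref{eq:conj} forces the index of
$\thom(K_2,H)$ to be only polylogarithmic in $d$. Thus a proof of
\eqref{eq:conj} for finite graphs would have to use finiteness in an
essential way. We do not know whether our examples can be made finite,
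and the case $k=0$ of \eqref{eq:conj} for finite $H$ remains open.

We build $H$ by repeatedly attaching cones, as in Quillen's small object
argument. Each cone can be colored because a graph of degree $d$, once
thickened, has polylogarithmic homotopy dimension. The difficulty is that
later cones pass through earlier ones, so that these dimensions should
add up. We prevent this by defining the thickenings through entropies of
nested partitions: the contributions of all cones then telescope.

Bounding a homotopy dimension by the Hessian of an exhaustion function
is the method of Andreotti and Frankel, \cite{AF}. For a single
partition, our estimate is close to the recent $\exp(c\sqrt n)$ lower
bounds for triangulations of ${\mathbb{RP}}^n$; as we recall, these are
due to Frick, Hosseini, Myzelev, Narayanan and Vasileuski, and a Morse
theoretic proof was given by Kabluchko. We do not use these results.
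The point here is the independence of the number of partitions.

\section{Entropy and Morse theory.}

Fix $d\geq2$ and $k\geq0$. All logarithms without a base are natural. Put
\[D=d+k+2,\qquad \kappa=\log D>1,\qquad \lambda=10\kappa,\qquad
j=\lfloor4\cdot10^9\kappa^3\rfloor.\]
For a finite set $\Xi$, let $P(\Xi)$ be the simplex of probability
measures on $\Xi$. We write $p(h)=\sum_xp(x)h(x)$, and let $\ent(p)$ be
the Shannon entropy of $p$. For a partition $\cp$ of $\Xi$, let
$\ent(\cp,p)$ be the entropy of the induced measure on the blocks. If
$\Xi$ is a metric space, the {\it spread} of $p$ is
$\sigma(p)=\sum_{x,y}p(x)p(y)\dist(x,y)$.

Call a finite metric space $\Omega$ {\it thin} if its distances are
integers and each closed ball of integer radius $r\geq0$ has at most $D^r$
points. For $\mu\in P(\Omega)$ set
\[a_c=\mu(\dist(c,\cdot)),\qquad a=\min_{c\in\Omega}a_c,\qquad
\Psi(\mu)=-\log\sum_{c\in\Omega}e^{-\lambda a_c}.\]
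Note that $a\leq\sigma(\mu)\leq2a$.

\begin{lm}\label{lm:psi}
If $\Omega$ is thin, then
\[\ent(\mu)\leq(2a+1)\kappa,\qquad
\lambda a-(4a+1)\kappa\leq\Psi(\mu)\leq\lambda a.\]
Furthermore, there are $q\in P(\Omega)$ and functions $h_c$ on $\Omega$,
with $\sum_cq(c)\|h_c\|_\infty^2\leq16a^2+6$, such that the Hessian of
$\Psi$ at $\mu$ is bounded below by the form
$\xi\mapsto-\lambda^2\sum_cq(c)\xi(h_c)^2$.
\end{lm}

\pr Choose $c_0$ with $a_{c_0}=a$, and put $r_c=\dist(c_0,c)$. We have
$\sum_c(2D)^{-r_c}\leq2$, so Gibbs' inequality gives
$\ent(\mu)\leq a\log2D+\log2\leq(2a+1)\kappa$. Since
$a_c\geq\max(a,r_c-a)$, we get
\[1\leq\sum_ce^{-\lambda(a_c-a)}\leq\sum_c(2D)^{2a-r_c}\leq2(2D)^{2a},\]
which yields both estimates for $\Psi$.

Let $q(c)$ be proportional to $e^{-\lambda a_c}$, and let
$h_c=\dist(c,\cdot)-\dist(c_0,\cdot)$. The Hessian of $\Psi$ in direction
$\xi$ is $-\lambda^2$ times the $q$-variance of $\xi(h_c)$. We have
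$\|h_c\|_\infty\leq r_c$, and
$q(c)\leq e^{-\lambda r_c/2}\leq(2D)^{-r_c}$ when $r_c\geq4a$. Hence
$\sum_cq(c)r_c^2\leq16a^2+\sum_rr^22^{-r}=16a^2+6$. \qed

\begin{df}
A {\bf gauge} on a finite set $\Xi$ consists of a partition $\cp$ of
$\Xi$ and a map $g$ from $\Xi$ to a thin space, constant on the blocks.
We denote it by the associated function
$\Phi(p)=\Psi(g_*p)-\ent(\cp,p)$. Gauges $\Phi_1,\dots,\Phi_e$ form a
{\bf chain} if $\cp_{l+1}$ refines $\cp_l$ for all $l$.
\end{df}

\begin{lm}\label{lm:hess}
Let $\Phi_1,\dots,\Phi_e$ be a chain of gauges, let
$\omega_1,\dots,\omega_e>0$, and let $p$ be an interior point of $P(\Xi)$
with $\sigma(g_{l*}p)\leq b$ for all $l$. Then the Hessian of
$\sum_l\omega_l\Phi_l$ at $p$ is positive semidefinite on a subspace of
codimension at most $2\lambda^2(16b^2+6)\ent(p)$.
\end{lm}

\pr Write tangent vectors as $up$, where $u\in L^2(p)$ has mean zero. Let
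$\cp_0$ be the trivial partition, let $E_l$ be the conditional
expectation with respect to $\cp_l$, and put $\Delta_l=E_l-E_{l-1}$ and
$W_l=\sum_{m\geq l}\omega_m$. The Hessian of $-\ent(\cp_l,\cdot)$ is
$\|E_lu\|^2$. By Lemma~\ref{lm:psi}, our Hessian is at least $A-B$, where
\[A(u)=\sum_lW_l\|\Delta_lu\|^2,\qquad
B(u)=\lambda^2\sum_m\omega_m\sum_cq_m(c)\langle u,h_{m,c}\rangle^2,\]
and $h_{m,c}$ is constant on the blocks of $\cp_m$. Both forms depend
only on $E_eu$, and $A$ is positive definite as a form in $E_eu$. The
number of eigenvalues of $B$ relative to $A$ which exceed $1$ is at most
their sum, which is
\begin{equation}\label{eq:trace}
\lambda^2\sum_m\omega_m\sum_cq_m(c)
\sum_{l\leq m}\frac{\|\Delta_lh_{m,c}\|^2}{W_l}.
\end{equation}

Choose a block of $\cp_{l-1}$ according to $p$, and then two independent
points $x,x'$ in this block, again according to $p$. For any function $h$,
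the number $2\|\Delta_lh\|^2$ is the expectation of
$(E_lh(x)-E_lh(x'))^2$. By the inequality $1-t\leq-\log t$, the
probability that $x$ and $x'$ lie in different blocks of $\cp_l$ is at
most $\ent(\cp_l,p)-\ent(\cp_{l-1},p)$. Therefore
\[\|\Delta_lh\|^2\leq
2\|h\|_\infty^2\bigl(\ent(\cp_l,p)-\ent(\cp_{l-1},p)\bigr).\]
Substitute this into \eqref{eq:trace} and sum over $c$, and then over
$m\geq l$. The denominator $W_l$ cancels, and the sum over $l$
telescopes to at most $2\lambda^2(16b^2+6)\ent(p)$. \qed

\begin{prop}\label{prop:morse}
Let $N$ be a closed smooth $i$-manifold, and let $\zz$ act on $\Xi$. Let
$\Phi_1,\dots,\Phi_e$ be a chain of gauges on $\Xi$, and let $\theta_l$
and $w_s$, $s\in N$, be functions on $\Xi$, with $w_s$ depending smoothly
on $s$. Assume that $\Phi_l$, $\theta_l$ and $w_s$ are invariant. For
real numbers $S_l$ and $\eta$, put
\[Z=\{(s,p)\in N\times P(\Xi)\,|\,\Phi_l(p)-p(\theta_l)<S_l
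\text{ for all }l,\ \ p(w_s)<\eta\}.\]
Assume that the action on $Z$ is free, and that everywhere on $Z$
\begin{enumerate}
\item $\ent(p)\leq100\kappa$;
\item $\sigma(g_{l*}p)\leq100$ whenever $\Phi_l(p)-p(\theta_l)>S_l-1$.
\end{enumerate}
Then $Z$ is $\zz$-homotopy equivalent to a free $\zz$-CW complex of
dimension at most $i+j$.
\end{prop}

\pr The space $Z/\zz$ is a topological manifold with boundary, so we may
pass to its interior. Choose a smooth convex nondecreasing function
$\beta$ on $(-\infty,0)$, which vanishes on $(-\infty,-1]$ and tends to
$\infty$ at $0$. The function
\[F(s,p)=\sum_l\beta\bigl(\Phi_l(p)-p(\theta_l)-S_l\bigr)
-\log(\eta-p(w_s))-\sum_{x\in\Xi}\log p(x)\]
is smooth, invariant, proper and bounded below on the interior of $Z$.
Its Hessian in the variable $p$ is the sum of a positive definite form
and of the Hessians of the $\Phi_l$ with the coefficients
$\beta'(\cdots)\geq0$. Apply Lemma~\ref{lm:hess}, with $b=100$, to the
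gauges whose coefficients are nonzero. It shows that this Hessian is
positive definite on a subspace of codimension at most $j$.

This property persists under small perturbations in the strong $C^2$
topology. Hence the interior of $Z/\zz$ has a proper Morse function,
bounded below, all of whose critical points have index at most $i+j$.
The statement follows from \cite[Theorem~3.5]{Mi}. \qed

\section{$\thom$ complexes and cones.}

A point of $\thom(G,H)$ is a family $\mu=(\mu_v)_{v\in V(G)}$ of finitely
supported probability measures on $V(H)$, such that the supports of
$\mu_u$ and $\mu_v$ are completely joined whenever $uv$ is an edge.
Composition with $\mu$ gives the $\zz$-map
\[\Gamma(\mu):\thom(K_2,G)\ra\thom(K_2,H),\qquad
(\alpha,\alpha')\mapsto
\Bigl(\sum_v\alpha(v)\mu_v,\ \sum_v\alpha'(v)\mu_v\Bigr).\]
Recall that if all neighbors of $v$ are neighbors of some $u\neq v$, then
the deletion of $v$ is called a {\it fold}. Folds in either parameter
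induce homotopy equivalences of $\thom$ complexes, \cite{Ko1}.

All products of graphs are categorical. For a simplicial complex
$\Sigma$, let $\Sigma^\circ$ be its $1$-skeleton with a loop at each
vertex. Let $[G,H]$ be the looped graph whose vertices are the
homomorphisms $G\ra H$, with $f\sim f'$ if $f(u)\sim f'(v)$ for all
ordered edges $uv$. Taking convex combinations gives a homotopy
equivalence from the clique complex $\cl[G,H]$ to $\thom(G,H)$,
cf.~\cite{Do}; indeed, the vertices of each cell span a simplex, and these
simplices intersect as the cells do. A homomorphism
$f:G\times\Sigma^\circ\ra H$ is the same as a simplicial map
$\Sigma\ra\cl[G,H]$, and we denote the resulting map
$|\Sigma|\ra\thom(G,H)$ by $|f|$. By simplicial approximation, every map
from a sphere to $\thom(G,H)$ is homotopic to one of this form.

The {\it cone} $C(\Sigma,L)$ is the looped graph with vertices $(x,t)$,
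where $x\in V(\Sigma)$ and $0\leq t<L$, and an apex, to which we assign the
level $t=L$. Here $(x,t)\sim(x',t')$ if $x\sim x'$ in $\Sigma^\circ$ and
$|t-t'|\leq1$, and the apex is adjacent to the whole level $L-1$. The
cone folds onto its apex, level by level. A homomorphism
$\hat f:G\times C(\Sigma,L)\ra H$ gives a map
$|\hat f|:\cone|\Sigma|\ra\thom(G,H)$ by multilinear interpolation.

\begin{lm}\label{lm:approx}
Let $\gamma:\cone|\Sigma|\ra\thom(G,H)$ extend $|f|$. Let $\Sigma'$ be a
sufficiently fine iterated barycentric subdivision of $\Sigma$, and let
$\pi:\Sigma'\ra\Sigma$ be a simplicial approximation of the identity.
Then for all large $L$ the homomorphism $f\pi$ extends to some
$\hat f:G\times C(\Sigma',L)\ra H$, such that $|\hat f|$ is homotopic to
$\gamma\circ\cone(\pi)$ relative to the base.
\end{lm}

\pr We may assume that $\gamma$ takes values in $\cl[G,H]$, is stationary
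near the base, and is constant near the apex. By the Lebesgue number
lemma, $\gamma$ maps the open star of each $(x,t)$ in the product cell
structure into the open star of a vertex $\hat f(x,t)$. On the base we
may take $f\pi(x)$. Vertices of a common cell are sent to a clique, so
$\hat f$ is a homomorphism. The linear homotopies
$|\hat f|\simeq\gamma\simeq\gamma\circ\cone(\pi)$ are inverse to each
other on the base. \qed

\vskip5pt

For $f:G\times\Sigma^\circ\ra H$, let $H(f,L)$ be obtained by gluing
$G\times C(\Sigma,L)$ to $H$ along level $0$ by means of $f$. Clearly
$|f|$ is null-homotopic in $\thom(G,H(f,L))$. Similarly, let $M(f)$ be
obtained by gluing $\thom(K_2,G)\times\cone|\Sigma|$ to $\thom(K_2,H)$ by
means of $\Gamma\circ|f|$. The canonical homomorphism
$G\times C(\Sigma,L)\ra H(f,L)$ induces a $\zz$-map
$e:M(f)\ra\thom(K_2,H(f,L))$.

\begin{lm}\label{lm:glue}
If $\Sigma$ is a barycentric subdivision and $L\geq3$, then $e$ is a
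$\zz$-homotopy equivalence.
\end{lm}

\pr First we show that the diagonal $|\Sigma|\ra\thom(K_2,\Sigma^\circ)$
is a homotopy equivalence. The first projection identifies the target, up
to homotopy, with the neighborhood complex of $\Sigma^\circ$,
see~\cite{BK1}. That complex is the union of the full simplices on the
closed stars of $\Sigma$. So it suffices to check that nonempty
intersections of closed stars are contractible. The vertices of $\Sigma$
are faces of some complex, and such an intersection is spanned by the
faces comparable to all members of a set $A$. Let $z$ be one of them. The
intersection is a cone, whose apex is the union of the members of $A$
contained in $z$, or the intersection of all members of $A$ if there are
no such members.

Since $\thom(K_2,-)$ preserves products up to homotopy, \cite{Do}, we
conclude that
$\thom(K_2,G)\times|\Sigma|\ra\thom(K_2,G\times\Sigma^\circ)$ is a
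homotopy equivalence. Now, every cell of $\thom(K_2,H(f,L))$ lives on the
levels $t\leq2$, or on the levels $t\geq1$; here $H$ has level $0$. The
first of these two subgraphs folds onto $H$, the second one onto $G$, and
their intersection onto $G\times\Sigma^\circ$. Decomposing $M(f)$ in the
same way, we see that $e$ is a homotopy equivalence on both parts and on
their intersection, hence on the union. Finally, both actions are free.
\qed

\vskip5pt

\noindent{\bf Proof of Theorem~\ref{thm:lower}.}
Let $C_m$ be a triangulated circle with $m$ vertices. We claim that if
$\thom(G\times C_m^\circ,H)$ is $k$-connected for all $m\geq4$, then
$\thom(G,H)$ is $(k+1)$-connected. Put $Q=[G,H]$, so that
$[G\times C_m^\circ,H]=[C_m^\circ,Q]$. Being a retract of this graph, $Q$
has a $k$-connected clique complex. As in Lemma~\ref{lm:approx}, any map
$S^k\times S^1\ra\cl Q$ is homotopic to one given by a homomorphism
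$\Sigma^\circ\times C_m^\circ\ra Q$. The adjoint map
$S^k\ra\cl[C_m^\circ,Q]$ is null-homotopic, so the original map extends
over $B^{k+1}\times S^1$. For $k=0$ this says that every loop is
homotopic to a constant one. For $k\geq1$, every map from $S^{k+1}$ can
be precomposed with a degree one map $S^k\times S^1\ra S^{k+1}$, so the
claim follows from the Hurewicz theorem.

A product of $K_2$ with $\lfloor\log_3d\rfloor$ looped cycles has degree
at most $d$, and maps to $K_2$, hence to $H$. Removing the cycles one at
a time proves the first statement. The second one is the bound of
Lov\'asz. \qed

\section{Certificates.}

Put $n=k+j+1$, and fix an $(n-1)$-connected $\zz$-CW complex $X$. Call a
graph $H$ {\it admissible} if it is finite, connected, not bipartite, and
has no odd closed walk of length at most $200$. Its double cover
$\wt H=H\times K_2$ is then connected. We equip it with the path metric
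and the deck transformation, and write $P(\wt H)$ for $P(V(\wt H))$.
There is a $\zz$-map $\iota:\thom(K_2,H)\ra P(\wt H)$, which places
$\alpha/2$ on one sheet and $\alpha'/2$ on the other. All measures in its
image have spread at most $2$.

\begin{df}
A {\bf certificate} on an admissible graph $H$ consists of
\begin{enumerate}
\item a chain of gauges $\Phi_1,\dots,\Phi_e$ on $V(\wt H)$, $e\geq0$, and
functions $\theta_l\geq0$ on $V(\wt H)$, such that $\Phi_l$ and
$\theta_l$ are invariant, and for all $l,x,y$
\begin{equation}\label{eq:lip}
\dist(g_lx,g_ly)\leq\dist(x,y)+\frac{\theta_l(x)+\theta_l(y)}{4\lambda};
\end{equation}
\item a number $0<\delta\leq1$, and a $\zz$-map $\varphi:Y\ra X$, where
\[Y=\{p\in P(\wt H)\,|\,\sigma(p)<17+\delta,\ \
\Phi_l(p)-p(\theta_l)<2\lambda+\delta\text{ for all }l\}.\]
\end{enumerate}
\end{df}

By \eqref{eq:lip} we have
$\sigma(g_{l*}p)\leq\sigma(p)+p(\theta_l)/(2\lambda)$. Since
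$\Psi\leq\lambda\sigma$, it follows that
$\Phi_l(p)-p(\theta_l)\leq\lambda\sigma(p)-p(\theta_l)/2$. Hence $Y$
contains the image of $\iota$, and
\begin{equation}\label{eq:active}
\Phi_l(p)-p(\theta_l)>0\quad\text{implies}\quad
\sigma(g_{l*}p)\leq2\sigma(p).
\end{equation}
Homomorphisms do not increase distances, so a certificate can be pulled
back along any homomorphism of admissible graphs.

\begin{prop}\label{prop:cone}
Let $H$ carry a certificate. Let $G$ be a finite connected graph with at
least one edge and of maximal degree at most $d$. Let $\Sigma$ be a
triangulation of $S^i$, $0\leq i\leq k$, and let
$f:G\times\Sigma^\circ\ra H$ be a homomorphism. Then there are an iterated
barycentric subdivision $\Sigma'\ $of $\Sigma$, a simplicial approximation
$\pi:\Sigma'\ra\Sigma$ of the identity, and $L\geq3$, such that
$H'=H(f\pi,L)$ is admissible and carries a certificate with
$\varphi'\iota=\varphi\iota$ on $\thom(K_2,H)$.
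\end{prop}

\pr {\it Step 1: a map which depends only on $G$.}
Let $\Omega=V(G\times K_2)$ and
$\Lambda=\max(200,|\Omega|,\diam\wt H)$. Equip $\Omega$ with the minimum
of $\Lambda$ and the path distance; this is a thin space. Put
\[Y_G=\{\mu\in P(\Omega)\,|\,\Psi(\mu)-\ent(\mu)<190\kappa\}.\]
It contains all measures of spread less than $19$. By
Lemma~\ref{lm:psi}, on $Y_G$ we have $(4a-2)\kappa<190\kappa$, so that
$\sigma(\mu)<96$ and $\ent(\mu)<97\kappa$. Since $G$ maps to $H$, opposite
points of $\Omega$ are at distance at least $200$, and so an invariant
measure has spread at least $100$. Thus the action on $Y_G$ is free.
By Proposition~\ref{prop:morse}, with $N$ a point, $Y_G$ has equivariant
homotopy dimension at most $j$. Hence there is a $\zz$-map
$\psi:Y_G\ra X$.

\vskip3pt
\noindent{\it Step 2: a homotopy from $\varphi$ to $\psi$.}
Let $\Xi=V(G)\times V(H)\times V(K_2)$, with the projections
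$g:\Xi\ra\Omega$ and $r:\Xi\ra V(\wt H)$. The gauges $\Phi_l\circ r_*$,
followed by
\[\Phi^\sharp(p)=\Psi(g_*p)-\ent(p),\]
form a chain on $\Xi$. For each vertex $x$ of $\Sigma$, choose a smooth
function $b_x:S^i\ra[0,1]$ supported in the open star of $x$, and equal
to $1$ wherever the barycentric coordinate of $x$ is at least
$1/(2i+2)$. Put
\[w_s(v,z,\epsilon)=\prod_{x:\,f(v,x)=z}(1-b_x(s)),\qquad
\eta=\min\Bigl(\frac1{2\Lambda},\frac{\log2}{\log|\Xi|}\Bigr).\]
Let $Z$ be the set of all $(s,p)\in S^i\times P(\Xi)$ such that
\[\Phi_l(r_*p)-r_*p(\theta_l)<2\lambda+\delta\ \text{ for all }l,\qquad
\Phi^\sharp(p)<2\lambda+\delta,\qquad p(w_s)<\eta.\]

Take $(s,p)\in Z$. Except for mass less than $\eta$, the measure $p$
lives on the points $(v,f(v,x),\epsilon)$, where $x$ is one of the at most
$k+1$ vertices of the smallest simplex containing $s$. Therefore
\[\ent(p)\leq\ent(g_*p)+\log2+\log(k+1)+\eta\log|\Xi|
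\leq\ent(g_*p)+2\kappa.\]
Lemma~\ref{lm:psi}, applied to $g_*p$, now gives
$(4a-4)\kappa\leq\Phi^\sharp(p)<21\kappa$. Hence $\sigma(g_*p)<13$ and
$\ent(p)<16\kappa$. If $x$ and $x'$ lie in a common simplex, then
$f(v,x)$ and $f(v,x')$ have a common neighbor, so
\[\sigma(r_*p)\leq\sigma(g_*p)+2+2\eta\Lambda<16.\]
Thus $r_*p\in Y$ and $g_*p\in Y_G$; in particular, the action on $Z$ is
free. By these estimates and \eqref{eq:active},
Proposition~\ref{prop:morse} applies, and $Z$ has equivariant homotopy
dimension at most $k+j=n-1$. Since $X$ is $(n-1)$-connected, there is a
$\zz$-homotopy
\[h:Z\times[0,1]\ra X,\qquad h(s,p,0)=\varphi(r_*p),\quad
h(s,p,1)=\psi(g_*p).\]

\noindent{\it Step 3: the new gauges.}
Let $\Theta$ be $4\lambda$ times the largest diameter of $\Omega$ and of
the targets of the maps $g_l$. We choose, in this order, a small
$\varepsilon>0$, a fine subdivision $\Sigma'$, and a large $L$. We require
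\[\varepsilon<\eta,\qquad\Theta\varepsilon<\delta/2,\qquad
2\Lambda\varepsilon<\delta/2,\qquad L>1000\max(R,\Lambda),\]
where $R=18/\varepsilon$. One more condition on $\varepsilon$ and
$\Sigma'$ will appear in Step~4. Let $\pi(y)$ be a vertex of $\Sigma$
whose barycentric coordinate at $y$ is largest.

Let $\rho:V(H')\ra[0,1]$ be the level divided by $L$. Define
$r:V(H')\ra V(H)$ to be the identity on $H$, to send $(v,y,t)$ to
$f(v,\pi y)$, and to be arbitrary on the top level. Define
$g:V(H')\ra V(G)$ to be the projection on the positive levels, and to be
constant on $H$. Then $r$ is a homomorphism away from the top level, and
$g$ is a homomorphism away from $H$. A closed walk of length at most $200$
avoids one of these two sets, and $G$ maps to $H$. Hence $H'$ is
admissible. Passing to the double covers, we get an equivariant map
$(g,r):V(\wt H')\ra\Xi$.

Pull the chain of Step~2 back along $(g,r)$, and put
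\[\theta'_l=\theta_l\circ r+\Theta\cdot{\bf1}_{\rho\geq0.9},\qquad
\theta^\sharp=\Theta\cdot{\bf1}_{\rho\leq0.1},\qquad\delta'=\delta/2.\]
A path which starts in $\{\rho<0.9\}$ and meets the top level is longer
than $\Lambda$. Hence $r$ does not increase distances between points of
$\{\rho<0.9\}$. Likewise, $g$ does not increase distances between points
of $\{\rho>0.1\}$. This proves \eqref{eq:lip} for such pairs, and for the
other pairs it holds by the choice of $\Theta$. Let $Y'\subset P(\wt H')$
be the set determined by these data.

\vskip3pt
\noindent{\it Step 4: the new map.}
Let $p\in Y'$ and $\bar\rho=p(\rho)$. Since $\sigma(p)<18$, some vertex
has mean distance less than $18$ from $p$. The ball $B$ of radius $R$
around this vertex has $p(B)>1-\varepsilon$, and
$|\rho-\bar\rho|<0.01$ on $B$.

If $\bar\rho\leq2/3$, then $\{\rho\geq0.9\}$ has mass less than
$\varepsilon$, so that
\[\sigma(r_*p)\leq\sigma(p)+2\Lambda\varepsilon<17+\delta,\qquad
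\Phi_l(r_*p)-r_*p(\theta_l)<2\lambda+\delta'+\Theta\varepsilon
<2\lambda+\delta.\]
That is, $r_*p\in Y$. If $\bar\rho\geq1/3$, then in the same way
$\sigma(g_*p)<18$, so $g_*p\in Y_G$, and
$\Phi^\sharp((g,r)_*p)<2\lambda+\delta$.

Assume now that $1/3\leq\bar\rho\leq2/3$. Assign to each vertex over
$(v,y,t)$, $0<t<L$, the unit vector $y\in S^i$, and assign the zero vector
to the remaining vertices. Let $s(p)$ be the normalized $p$-average of
these vectors. The vectors assigned to $B$ lie within $R$ edges of one
vertex of $\Sigma'$. So, if first $\varepsilon$ and then the mesh of
$\Sigma'$ are small enough, $s(p)$ is well-defined and is as close to all
these vectors $y$ as we please, uniformly in $p$. The coordinate of
$\pi y$ at $y$ is at least $1/(i+1)$, so we can ensure that
$b_{\pi y}(s(p))=1$. Then $w_{s(p)}\circ(g,r)$ vanishes on $B$, and
consequently $(s(p),(g,r)_*p)\in Z$.

The required $\zz$-map is given by
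\[\varphi'(p)=\begin{cases}
\varphi(r_*p),&\text{if }\bar\rho\leq1/3;\\
h(s(p),(g,r)_*p,3\bar\rho-1),&\text{if }1/3\leq\bar\rho\leq2/3;\\
\psi(g_*p),&\text{if }\bar\rho\geq2/3.
\end{cases}\]
It agrees with $\varphi$ on the image of $\thom(K_2,H)$. \qed

\section{Colorings.}

From now on $q=n+2$ and $X=\thom(K_2,K_q)$. This complex is
$\zz$-homotopy equivalent to $S^n$ with the antipodal action, \cite{BK1}.
To turn maps into $X$ into colorings, we use a stable range comparison of
a standard kind. Its proof rests on the complexes $\thom_+$ of \cite{BK2}.

\begin{prop}\label{prop:stable}
Let $G$ be a finite triangle-free graph of maximal degree at most $d$, and
assume that $q\geq2d+2$. Then the map
\[\Gamma:\thom(G,K_q)\ra\operatorname{Map}_{\zz}(\thom(K_2,G),X)\]
is $(2q-4d-2)$-connected.
\end{prop}

\pr For $S\subseteq V(G)$, let $B_S$ be the barycentric subdivision of
$\thom(K_2,G[S])$; its dimension is at most $b=2d-2$. Put
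\[{\mathcal D}(S)=\thom(G[S],K_q),\qquad
{\mathcal E}(S)=\operatorname{Map}_{\zz}(B_S,X),\]
and let ${\mathcal L}(S)$ be the complex of $\zz$-equivariant
homomorphisms from the simplicial chains of $B_S$ to $\wt C(X)$. Here
$\wt C$ is the kernel of the augmentation on singular chains. The map
$\Gamma$ and evaluation give chain maps
$\wt C{\mathcal D}(S)\ra\wt C{\mathcal E}(S)\ra{\mathcal L}(S)$, which
commute with restriction to subsets. Put $m=2(q-2d)$.

The second map is an isomorphism on $H_i$ for $i<m-1=2(n-b)-1$, and is
onto for $i=m-1$. To see this, build $B_S$ by adding one orbit of simplices
at a time. Adding an orbit of dimension $t\leq b$ gives a fibration of
mapping spaces with fiber $\Omega^tX$, whose base and fiber are both
$(n-b-1)$-connected. In the stated range we have the Serre exact sequence,
and the homology suspension $\wt H_i(\Omega^tX)\ra\wt H_{i+t}(X)$ has the
asserted property. The five lemma completes the induction step.

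Next we show that the composite is an isomorphism on $H_i$ for $i<m$.
Given a diagram $F$ of chain complexes, contravariant in $S$, let
$\tau_SF$ be its total fiber over the subsets of $S$. This is the total
complex of all $F(T)$, $T\subseteq S$, with the degrees in $F(T)$ lowered
by $|S|-|T|$. Up to quasi-isomorphism, $F(V(G))$ is an iterated extension
of the complexes $\tau_SF$, $S\subseteq V(G)$. So it is enough to show
that each map $\tau_S\wt C{\mathcal D}\ra\tau_S{\mathcal L}$ is an
isomorphism on $H_i$ for $i<m$, and is onto on $H_m$.

If $G[S]$ has no edges, then both sides are acyclic. If $G[S]$ is complete
bipartite, then it folds onto an edge, and $B_S\simeq\zz$, so both
$\wt C{\mathcal D}(S)$ and ${\mathcal L}(S)$ are identified with
$\wt C(X)$. All subsets of such a set $S$ are again of one of these two
types, so the map of total fibers is a quasi-isomorphism.

Let $S$ be any other set. Since $G$ is triangle-free, every cell of
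$\thom(K_2,G[S])$ lives on a proper subset of $S$. Hence
$\tau_S{\mathcal L}$ is acyclic. If we compute $\tau_S\wt C{\mathcal D}$
with cellular chains, then its generators are the $q$-tuples of
independent subsets of $S$, and
\[H_i(\tau_S\wt C{\mathcal D})\cong
\wt H_{i+|S|-1}\bigl(\ind(G[S])^{*q}\bigr),\]
where $\ind$ denotes the independence complex. This complex is connected,
since otherwise $G[S]$ would be a join of two graphs, and so complete
bipartite. It is also $(\lceil|S|/(2d)\rceil-2)$-connected, see \cite{En}.
Put $\nu=\max(2,\lceil|S|/(2d)\rceil)$. The $q$-fold join is
$(q\nu-2)$-connected, so the above group vanishes for $i<q\nu-|S|$.
Finally, $q\nu-|S|\geq\nu(q-2d)\geq m$.

We conclude that $\Gamma$ is an isomorphism on $H_i$ for $i\leq m-2$. Its
source is $(q-d-2)$-connected by \cite{CK}, and its target is
$(n-b-1)$-connected. Both are therefore simply connected, and the
statement follows from Whitehead's theorem. \qed

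\vskip5pt

Call a coloring $c:H\ra K_q$ {\it compatible} with a certificate if the
induced map $c_*:\thom(K_2,H)\ra X$ is $\zz$-homotopic to $\varphi\iota$.

\begin{prop}\label{prop:color}
In the situation of Proposition~\ref{prop:cone}, assume that $k\geq4d$,
and that $H$ has a compatible coloring $c$. Then $H$ is a subgraph of an
admissible graph $H''$ which has a certificate and a compatible coloring
extending $c$, and such that $|f|$ is null-homotopic in $\thom(G,H'')$.
\end{prop}

\pr Let $H'=H(f',L)$, $f'=f\pi$, be given by Proposition~\ref{prop:cone}.
By the homotopy extension property, $\varphi'\iota e:M(f')\ra X$ is
$\zz$-homotopic to a map which equals $c_*$ on $\thom(K_2,H)$. The rest
of this map is a null-homotopy of $\Gamma\circ|cf'|$. Since $q\geq k+3$
and $k\geq4d$, Proposition~\ref{prop:stable} shows that $\Gamma$ is
$(k+1)$-connected. So this null-homotopy is homotopic, relative to the
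base, to $\Gamma\circ\gamma$, where
$\gamma:\cone|\Sigma'|\ra\thom(G,K_q)$ extends $|cf'|$.

Lemma~\ref{lm:approx}, applied to $\gamma$, gives
$\pi':\Sigma''\ra\Sigma'$, a number $L''\geq L$, and a coloring $\hat f$ of
$G\times C(\Sigma'',L'')$. Put $H''=H(f'\pi',L'')$ and
$c''=c\cup\hat f$. The assignment
$(y,t)\mapsto(\pi'y,\lfloor tL/L''\rfloor)$ induces a homomorphism
$u:H''\ra H'$. Hence $H''$ is admissible, and we give it the certificate
pulled back along $u$.

Let $e'':M(f'\pi')\ra\thom(K_2,H'')$ be the map of Lemma~\ref{lm:glue},
and let $\Pi:M(f'\pi')\ra M(f')$ be induced by $\cone(\pi')$. We have
$\zz$-homotopies
\[c''_*e''=c_*\cup\Gamma|\hat f|\simeq(c_*\cup\Gamma\gamma)\Pi
\simeq\varphi'\iota e\Pi\simeq\varphi'\iota u_*e''.\]
The last one exists because the clique complex of $C(\Sigma',L)$ is
contractible. Since $e''$ is a $\zz$-homotopy equivalence, $c''$ is
compatible. \qed

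\section{The construction.}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Let $H_0$ be the cycle of length $201$. Place $\wt H_0$ regularly on the
unit circle, so that the deck transformation is the antipodal map. A
measure of spread less than $18$ has a nonzero barycenter. Normalizing it
and composing with a $\zz$-map $S^1\ra X$, we get a certificate with no
gauges and with $\delta=1$. Any coloring $H_0\ra K_q$ is compatible with
it, since $\thom(K_2,H_0)$ is one-dimensional and $X$ is simply connected.

For a finite graph $H_t$ there are countably many triples $(G,\Sigma,f)$
as in Proposition~\ref{prop:cone}. Applying that proposition repeatedly,
or Proposition~\ref{prop:color} in case (b), we build a sequence
$H_0\subset H_1\subset\cdots$, in which every triple for every $H_t$ is
treated at some stage. Thus, for connected $G$ with at least one edge and
of maximal degree at most $d$, every map $S^i\ra\thom(G,H_t)$, $i\leq k$,
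becomes null-homotopic in a later term of the sequence. The same is then
true for all $G$ of maximal degree at most $d$, since $\thom(-,H_t)$ takes
disjoint unions to products, and an isolated vertex contributes a simplex.

Let $H_\infty$ be the union of the sequence. In case (a) the maps
$\varphi_t\iota$ extend each other, and give a $\zz$-map
$\thom(K_2,H_\infty)\ra X\simeq S^n$. In case (b) the colorings extend
each other, and give $\chi(H_\infty)\leq n+2$. Recall that
$n=k+O(\log^3(d+k))$.

To obtain a locally finite graph, take the product of $H_\infty$ with the
looped ray on the vertices $0,1,2,\dots$, and let $H$ be the subgraph
induced on the pairs $(x,t)$ with $x\in V(H_t)$. It is locally finite and
maps to $H_\infty$, so it inherits both upper bounds. The part of $H$
with $t\leq m$ folds onto $H_m\times\{m\}$, level by level. By
compactness, a map $S^i\ra\thom(G,H)$, $i\leq k$, lands in such a part.
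It is therefore homotopic to a map into $\thom(G,H_m\times\{m\})$, and
becomes null-homotopic after we increase $m$. Hence $H$ is
$(d,k)$-mobile. \qed

\begin{rem}
The only quantity in a certificate which deteriorates along the sequence
is the margin $\delta$. It is spent on the tails of the measures in
Step~4, and it forces the cones to become longer and longer. This is
where our argument fails to produce a finite graph.
\end{rem}

\end{document}
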